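\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathfrak{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\rho}{\varrho}
\allowdisplaybreaks

\begin{document}

\title[The strange term for time-dependent holes]{The strange term for parabolic equations with $p$-growth in arbitrary time-dependent perforated domains}
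\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Dirichlet problems for monotone parabolic equations modelled on
$$
\partial_tu-\Div\big(|Du|^{p-2}Du\big)=f,\qquad 1<p<\infty,
$$
in an arbitrary sequence of open subsets of a space-time cylinder. We show that a subsequence converges, for all bounded $f$ at once, to a uniquely solvable problem with an additional local term, given by a measure and a maximal monotone graph. For linear operators we determine all limit problems. For the $p$-Laplacian with $p\ne2$, time-dependent holes generate a whole interval of powers of $u$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge1$, be bounded and open, let $T>0$, and let $E_j$ be open subsets of $\Omega_T:=\Omega\times(0,T)$. We ask what happens as $j\to\infty$ to the solutions of
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{rl}
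Lu_j:=\partial_tu_j-\Div\A(x,t,Du_j)=f&\text{ in }E_j,\\[2pt]
u_j=0&\text{ on the parabolic boundary of }E_j.
\end{array}
\right.
\end{equation}
The model is $\A(x,t,\xi)=|\xi|^{p-2}\xi$ with $1<p<\infty$. Section~\ref{sec:setting} contains the assumptions on $\A$ and the notion of solution, which is based on exhausting $E_j$ from inside. For the existence theory in noncylindrical domains, see \cite{BDSS,CNO}.

The set $\Omega_T\setminus E_j$ consists of absorbing holes that may move, appear and disappear. There are two reasons to look for a theorem without hypotheses on these holes. It tells which macroscopic laws an evolving absorbing microstructure can produce. It also supplies the compactness needed to optimize over moving shapes, where minimizing sequences have no uniform regularity.

In this paper we prove such a theorem for all $1<p<\infty$. To our knowledge, no description of the limit equation for arbitrary time-dependent holes was available for nonlinear operators.

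We first recall the background. That many small holes can leave a term of order zero in the limit equation goes back to Marchenko \& Khruslov (see \cite{MK}), Rauch \& Taylor \cite{RT}, and Cioranescu \& Murat \cite{CM}, who called it the \emph{strange term}. For elliptic equations, arbitrary sequences of open sets are well understood. Dal Maso \& Mosco \cite{DMo} identified the limits for the Laplacian as the problems $-\Delta u+u\mu=f$ with a capacitary measure $\mu$. Dal Maso \& Garroni \cite{DG} treated nonsymmetric linear operators by means of the solution with right-hand side $1$. For homogeneous monotone operators, Dal Maso \& Murat \cite{DMu} showed that the strange term is $|u|^{p-2}u\,\mu$. Non-homogeneous operators were studied by Casado-D\'iaz \& Garroni \cite{CG} and Dal Maso \& Skrypnik \cite{DS}.

For the heat equation with fixed holes, there is a probabilistic theory based on the compactness of stopping times, due to Baxter, Chacon \& Jain \cite{BCJ} and Baxter, Dal Maso \& Mosco \cite{BDM}. Skrypnik \cite{Sk} treated quasilinear parabolic equations in domains with fine-grained boundary. To our recollection, he and Zhuravskaya also considered noncylindrical perforations under quantitative hypotheses on the holes; we have not been able to consult that work. The result closest to ours is due to Calvo-Jurado \& Casado-D\'iaz \cite{CC}. They allow arbitrary holes, and also systems and varying operators, but their domains are cylinders $\Omega_j\times(0,T)$.

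Holes that depend on time cause a difficulty that is absent for cylinders. A fine sieve that is present only for an instant near $t_o$ produces the limit condition $u(t_o+)=\theta u(t_o-)$ with $0<\theta<1$. Thus the limit may jump on a set that carries the strange term, and there is no quasicontinuous representative to insert into that term. For such discontinuities in linear potential theory, see Pierre \cite{Pi}.

We need some notation to state the results. For $z=(x,t)$ and $\rho>0$ let
$$
Q_\rho(z):=B_\rho(x)\times(t-\rho^p,t+\rho^p),
$$
and let $Q_\rho^-(z)$ and $Q_\rho^+(z)$ be the lower and the upper half of this cylinder. A function $u$ has \emph{one-sided values} $u^{\rm b}(z),u^{\rm a}(z)\in\R$ (before and after) at $z$ if
$$
\lim_{\rho\downarrow0}\bigg[\fint_{Q^-_\rho(z)}|u-u^{\rm b}(z)|+\fint_{Q^+_\rho(z)}|u-u^{\rm a}(z)|\bigg]=0.
$$
In this case we put $\tilde u(z):=\frac12(u^{\rm b}(z)+u^{\rm a}(z))$. A finite Borel measure $\mu\ge0$ supported in $\overline{\Omega_T}$ is \emph{admissible} if $\mu(Q_\rho(z))\le c\rho^n$ for some $c$ and all $z,\rho$. We denote the solution in an open set $E$, extended by zero, by $\cS_Ef$. The main result reads as follows.

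\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $\A$ satisfy \eqref{eq:A}, and let $(E_j)$ be any sequence of open subsets of $\Omega_T$. Then there are a subsequence, an admissible measure $\mu$, and a Borel family of maximal monotone graphs $\beta(z,\cdot)$ in $\R\times\R$ with $0\in\beta(z,0)$, such that the following holds for every $f\in L^\infty(\Omega_T)$. The problem
\begin{equation}\label{eq:relaxed}
\partial_tu-\Div\A(z,Du)+\beta(z,\tilde u)\,\mu\ni f
\end{equation}
has exactly one solution $u$ in the sense of Definition~\ref{def:relaxed}. Along the subsequence, $\cS_{E_j}f\to u$ in $L^s(\Omega_T)$ for all $s<\infty$, and $D\cS_{E_j}f\to Du$ weakly in $L^p$ and strongly in $L^s$ for all $s<p$.
\end{theorem}

We write $\cS_j\to\cS$ if $\cS_jf\to\cS f$ in $L^2(\Omega_T)$ for all $f\in L^\infty(\Omega_T)$, and we let $\cD$ be the set of all limits of sequences $(\cS_{E_j})$. The next theorem is the space-time counterpart of the results in \cite{DMo,DG}. Functions on $\Omega_T$, including constants, are extended by zero, and
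$$
\cV:=L^\infty(\Omega_T)\cap L^p(0,T;W^{1,p}_0(\Omega)),\qquad
\cK:=\big\{w\in\cV:\ w\ge0,\ Lw\le\chi_{\Omega_T}\text{ in }\R^{n+1}\big\}.
$$

\begin{theorem}\label{thm:linear}
Under the assumptions of Theorem~\ref{thm:main} we have $\{\cS1:\cS\in\cD\}=\cK$. If $p=2$ and $\A$ is linear in $\xi$, then $\cS\mapsto\cS1$ is a homeomorphism from $\cD$ onto $\cK\subset L^2(\Omega_T)$. In this case, with $w=\cS1$ and the admissible measure $\nu=\chi_{\Omega_T}-Lw$, the function $u=\cS f$ is the unique solution of
$$
Lu+r\nu=f,\qquad \tilde u=r\tilde w\quad\nu\text{-a.e.},\qquad r\in L^1(\nu).
$$
\end{theorem}

For the $p$-Laplacian, the homogeneity found in \cite{DMu} is lost.

\begin{theorem}\label{thm:powers}
Let $\A(z,\xi)=|\xi|^{p-2}\xi$ with $p\neq2$, let $b>0$, and let
$$
q=1+\gamma(p-2)\qquad\text{with}\qquad0\le\gamma\le\min\{1,\tfrac np\}.
$$
Then there are open sets $E_j\subset\Omega_T$ such that, for every $f\in L^\infty(\Omega_T)$, the functions $\cS_{E_j}f$ converge to the solution of
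$$
\partial_tu-\Div\big(|Du|^{p-2}Du\big)+b|u|^{q-1}u=f\quad\text{in }\Omega_T
$$
with zero initial and lateral values. In particular, for $p\le n$ every exponent between $1$ and $p-1$ occurs.
\end{theorem}

We consider only scalar equations with a fixed operator and zero initial values. For nonlinear operators we do not characterize all graphs $\beta$ that occur, and we do not claim that the range in Theorem~\ref{thm:powers} is optimal.

The proof of Theorem~\ref{thm:main} has three main steps. First, the difference of two solutions in the same domain satisfies a family of one-sided energy inequalities, in the spirit of Kato's inequality and of entropy inequalities \cite{Ca}. They do not mention the domain and are stable under limits. Second, we show by a blow-up on the cylinders $Q_\rho$ that limit solutions have one-sided values almost everywhere with respect to every admissible measure. The past value comes from a De Giorgi lemma, as for supersolutions in \cite{Li}. The future value is determined by the density of the energy loss, an idea related to \cite{DOW}. The mean $\tilde u$ then plays the role of Vol'pert's average \cite{Vo} in the chain rule. Third, a monotonicity argument recovers $\mu$ and $\beta$ from the solutions with constant right-hand sides. This replaces the single function $w$ of \cite{DG,DMu} by a one-parameter family.

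Section~\ref{sec:prelim} fixes the setting and provides the chain rule. Energy estimates are derived in Section~\ref{sec:energy}, and one-sided values are constructed in Section~\ref{sec:values}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:examples} those of Theorems~\ref{thm:linear} and~\ref{thm:powers}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}\label{sec:setting}
Let $\A\colon\Omega_T\times\R^n\to\R^n$ be a Carath\'eodory function such that
\begin{equation}\label{eq:A}
\left\{
\begin{array}{c}
\A(z,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\A(z,\xi)|\le C_1|\xi|^{p-1},\\[3pt]
\big(\A(z,\xi)-\A(z,\eta)\big)\cdot(\xi-\eta)>0
\end{array}
\right.
\end{equation}
for a.e.~$z$ and all $\xi\ne\eta$, where $0<C_o\le C_1$. We abbreviate $\A(Du)=\A(z,Du)$ and $s_\pm=\max\{\pm s,0\}$. Unless another set is specified, equations and inequalities between distributions hold in all of $\R^{n+1}$. Test functions need not vanish on $\partial\Omega_T$.

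We use the following standard facts on cylinders; see \cite[Chapter 2]{Lions} and \cite{DB}. Let $U$ be bounded and open, and let $f$ and $u_1$ be bounded. Let $F(z,s)$ be a Carath\'eodory function that is nondecreasing in $s$, bounded for bounded $s$, and zero for $s=0$. Then $Lu+F(z,u)=f$ has a unique bounded weak solution
$$
u\in L^p(t_1,t_2;W^{1,p}_0(U))\cap C([t_1,t_2];L^2(U))
$$
with $u(t_1)=u_1$, and $\|u(t)\|_\infty\le\|u_1\|_\infty+(t-t_1)\|f\|_\infty$. The comparison principle holds. The equation for a difference $y$ of solutions may be tested with $\Phi'(y)\varphi$, where $\Phi\in C^2$, $\Phi'(0)=0$, and $\varphi$ is smooth. The same is true on the torus. For $U\times(t_1,t_2)=\Omega_T$ and $u_1=0$ we write $u=\cS^Ff$.

\begin{definition}\label{def:dirichlet}
A \emph{step domain} is a set $U=\bigcup_{i=1}^NU_i\times(t_{i-1},t_i)$, where $0=t_0<\dots<t_N=T$ and the sets $U_i\subset\Omega$ are open, possibly empty. We define $u=\cS_Uf\in\cV$ by solving $Lu=f$ successively in $U_i\times(t_{i-1},t_i)$, with zero lateral values and
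$$
u(0+)=0,\qquad u(t_i+)=\chi_{U_{i+1}}u(t_i-),
$$
and extending by zero, as in \cite{CNO}. We write $K\preceq U$ if $K\subset U$ up to finitely many time slices. An \emph{exhaustion} of an open set $E\subset\Omega_T$ is a sequence of step domains $U^k$ with $\overline{U^k}\subset E$, such that every compact $K\subset E$ satisfies $K\preceq U^k$ for all large $k$. We put
$$
\cS_Ef:=\lim_{k\to\infty}\cS_{U^k}f.
$$
\end{definition}

Exhaustions can be built from dyadic boxes. Proposition~\ref{prop:wiener} shows that the limit exists, does not depend on the exhaustion, and is the usual solution if $E$ is a cylinder.

A set $\beta\subset\R\times\R$ is a maximal monotone graph if and only if $\beta=\{(s,r):s=R(s+r)\}$ for a nondecreasing $1$-Lipschitz function $R\colon\R\to\R$, its resolvent. We call a family $\beta(z,\cdot)$ Borel if the resolvents $R(z,y)$ are Borel in $z$.

\begin{definition}\label{def:relaxed}
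A function $u\in\cV$ is a \emph{solution of \eqref{eq:relaxed}} if it has one-sided values $\mu$-a.e.\ and there is $r\in L^1(\mu)$ with
$$
Lu+r\mu=f\quad\text{in }\R^{n+1},\qquad r(z)\in\beta(z,\tilde u(z))\quad\text{for $\mu$-a.e.~}z.
$$
\end{definition}

Since the equation is posed in $\R^{n+1}$, the measure $\mu$ also records the flux through $\partial\Omega$ and the cut-off at time $T$.

\subsection{Auxiliary results}
The cylinders $Q_\rho(z)$ are the balls of the metric $\max\{|x-y|,|t-s|^{1/p}\}$. Lebesgue's differentiation theorem holds for these balls. Hence every $u\in\cV$ has one-sided values with $\tilde u=u$ Lebesgue-a.e.

\begin{lemma}\label{lem:density}
Let $\mu$ be admissible, $h\in L^1(\mu)$, and $g\in L^1(\R^{n+1})$. Then, for $\mu$-a.e.~$z_o$,
$$
\lim_{\rho\downarrow0}\rho^{-n}\bigg[\int_{Q_\rho(z_o)}|h-h(z_o)|\dd\mu+\iint_{Q_\rho(z_o)}|g|\dd z\bigg]=0.
$$
\end{lemma}

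\begin{proof}
For a finite measure $m\ge0$ let $Mm(z)=\sup_{\rho\le1}\rho^{-n}m(Q_\rho(z))$. The $5r$-covering lemma and admissibility give
\begin{equation}\label{eq:weak}
\mu(\{Mm>\theta\})\le c\,\theta^{-1}m(\R^{n+1})\qquad\text{for }\theta>0.
\end{equation}
The claim is clear for continuous functions $h_1,g_1$ with compact support. In general, the upper limit is therefore at most
$$
M(|h-h_1|\mu)(z_o)+c|h-h_1|(z_o)+M(|g-g_1|\dd z)(z_o).
$$
We conclude by \eqref{eq:weak} and the density of such functions in $L^1(\mu)$ and $L^1(\R^{n+1})$.
\end{proof}

\begin{lemma}\label{lem:aubin}
Let $(v_j)$ be bounded in $L^\infty(\R^{n+1})$, and let $\partial_tv_j=\Div G_j+m_j$. Suppose that $Dv_j$ and $G_j$ are bounded in $L^1_{\rm loc}$ and that the measures $m_j$ are locally bounded, uniformly in $j$. Then $(v_j)$ is precompact in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
For fixed $\delta>0$, the spatial mollifications $v_j^\delta$ are bounded in $BV_{\rm loc}$, and hence precompact in $L^1_{\rm loc}$. Moreover, $\|v_j-v_j^\delta\|_{L^1(K)}\le c(K)\delta$ for compact $K$.
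\end{proof}

\subsection{Chain rule and convergence of gradients}

\begin{lemma}\label{lem:chain}
Let $y\in\cV$ satisfy $\partial_ty-\Div G=m$, where $G\in L^{p'}(\Omega_T,\R^n)$ and $m$ is a finite signed measure. For $\Phi\in C^2(\R)$ there is a Borel function $h$ with $|h|\le\max\{|\Phi'(s)|:|s|\le\|y\|_\infty\}$ such that
\begin{equation}\label{eq:chain}
\partial_t\Phi(y)-\Div\big(\Phi'(y)G\big)+\Phi''(y)\,G\cdot Dy=h\,m.
\end{equation}
If $\Phi(s)=\frac12s^2$ and $y$ has one-sided values $|m|$-a.e., we may take $h=\tilde y$.
\end{lemma}

\begin{proof}
Let $\eta_\eps(x,t)=\eps^{-n-p}\eta(x/\eps,t/\eps^p)$, where $\eta\ge0$ is an even mollifier, and indicate convolution with $\eta_\eps$ by a subscript. Then
$$
\partial_t\Phi(y_\eps)-\Div\big(\Phi'(y_\eps)G_\eps\big)+\Phi''(y_\eps)\,G_\eps\cdot Dy_\eps=\Phi'(y_\eps)m_\eps.
$$
We have $y_\eps\to y$ boundedly in measure, $Dy_\eps\to Dy$ in $L^p$, and $G_\eps\to G$ in $L^{p'}$. So the left-hand side converges to that of \eqref{eq:chain}. With $h_\eps=\eta_\eps*\Phi'(y_\eps)$ and a test function $\varphi$,
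$$
\iint\varphi\,\Phi'(y_\eps)m_\eps\dd z=\int\eta_\eps*\big(\varphi\,\Phi'(y_\eps)\big)\dd m=\int\varphi h_\eps\dd m+o(1).
$$
Let $h$ be a weak$^*$ limit point of $h_\eps$ in $L^\infty(|m|)$. In the quadratic case $h_\eps=(\eta*\eta)_\eps*y$. The kernel $\eta*\eta$ is even, so it gives mass $\frac12$ to each of the half-spaces $\{t<0\}$ and $\{t>0\}$. Hence $h_\eps\to\tilde y$ wherever $y$ has one-sided values.
\end{proof}

The next lemma is a version of a theorem of Boccardo \& Murat \cite{BM}.

\begin{lemma}\label{lem:gradients}
Let $u_j\in\cV$ be such that $Lu_j$ is a measure and
$$
\|u_j\|_\infty+\|Du_j\|_p+|Lu_j|(\R^{n+1})\le c.
$$
Then a subsequence converges in $L^1$ to some $u\in\cV$. Along it, $Du_j\to Du$ in measure and $\A(Du_j)\to\A(Du)$ in $L^1$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:aubin}. Put
$$
e_{jk}=\big(\A(Du_j)-\A(Du_k)\big)\cdot(Du_j-Du_k)\ge0.
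$$
Apply Lemma~\ref{lem:chain} to $y=u_j-u_k$ with $\Phi'(s)=\delta\arctan(s/\delta)$ and $\Phi(0)=0$. Testing with a function that equals $1$ near $\overline{\Omega_T}$ gives
$$
\iint_{\{|u_j-u_k|\le\delta\}}e_{jk}\dd z\le c\delta.
$$
As $(u_j)$ is Cauchy in measure and $\delta$ is arbitrary, $e_{jk}\to0$ in measure as $j,k\to\infty$. For $K\ge1$, let $\omega_K(z)$ be the minimum of $(\A(z,\xi)-\A(z,\eta))\cdot(\xi-\eta)$ over $|\xi|,|\eta|\le K$ with $|\xi-\eta|\ge1/K$. It is positive a.e.\ in $\Omega_T$, and there
$$
\{|Du_j-Du_k|\ge1/K\}\subset\{|Du_j|>K\}\cup\{|Du_k|>K\}\cup\{e_{jk}\ge\omega_K\}.
$$
The first two sets on the right have measure at most $cK^{-p}$, and the measure of the third tends to zero. Thus $(Du_j)$ is Cauchy in measure. Vitali's theorem gives the convergence of $\A(Du_j)$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We isolate the only property of the Dirichlet problem that enters the representation.

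\begin{definition}
A map $\cS\colon L^\infty(\Omega_T)\to\cV$ with $\cS0=0$ is \emph{dissipative} if the following holds. For all $f,g\in L^\infty(\Omega_T)$ and all convex $\Phi\in C^2(\R)$ with $\Phi(0)=\Phi'(0)=0$, the functions $y=\cS f-\cS g$ and $G=\A(D\cS f)-\A(D\cS g)$ satisfy
\begin{equation}\label{eq:K}
\partial_t\Phi(y)-\Div\big(\Phi'(y)G\big)+\Phi''(y)\,G\cdot Dy\le\Phi'(y)(f-g).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:step}
For every step domain $U$, the map $\cS_U$ is dissipative.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_0^\infty(\R^{n+1})$. We test the equation for $y$ in each $U_i\times(t_{i-1},t_i)$ with $\Phi'(y)\varphi$ and sum over $i$. The right-hand side of \eqref{eq:K} minus the left-hand side, applied to $\varphi$, then equals
$$
\sum_{i=1}^N\int\big[\Phi(y(t_i-))-\Phi(y(t_i+))\big]\varphi(t_i)\dd x,
$$
where $y(T+)=0$. This is nonnegative, since $\Phi\ge0$ and $y(x,t_i+)$ is either $y(x,t_i-)$ or $0$.
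\end{proof}

For a dissipative map we introduce the distributions
$$
\nu_f:=f-L(\cS f),
$$
which are supported in $\overline{\Omega_T}$.

\begin{lemma}\label{lem:basic}
Let $\cS$ be dissipative, and let $f,g,y,G$ be as above. Then
\begin{gather}
\|y_+\|_q\le e^T\|(f-g)_+\|_q\quad\text{for }2\le q\le\infty,\qquad
C_o\|D\cS f\|_p^p\le\iint f\,\cS f\dd z,\label{eq:contraction}\\
\partial_ty_+-\Div\big(\chi_{\{y>0\}}G\big)\le(f-g)_+.\label{eq:kato}
\end{gather}
Each $\nu_f$ is a finite signed measure with $\nu_f(\R^{n+1})=\iint f\dd z$, and
\begin{equation}\label{eq:order}
f\ge g\quad\Longrightarrow\quad\cS f\ge\cS g\quad\text{and}\quad\nu_f\ge\nu_g.
\end{equation}
In particular, $|\nu_f|\le\nu_M-\nu_{-M}$ if $|f|\le M$.
\end{lemma}

\begin{proof}
For $2<q<\infty$, take $\Phi(s)=s_+^q$ in \eqref{eq:K} and a test function equal to $e^{-qt}$ near $\overline{\Omega_T}$. Since $G\cdot Dy\ge0$, H\"older's inequality gives $\|e^{-t}y_+\|_q\le\|e^{-t}(f-g)_+\|_q$. The cases $q=2$ and $q=\infty$ follow by taking limits. The gradient bound follows from $\Phi(s)=\frac12s^2$, $g=0$, and a test function equal to $1$ near $\overline{\Omega_T}$. Dropping the third term in \eqref{eq:K} and letting $\Phi'\uparrow\chi_{(0,\infty)}$ gives \eqref{eq:kato}.

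If $f\ge g$, then $y\ge0$ by \eqref{eq:contraction} with $f$ and $g$ interchanged. Moreover, $G=0$ a.e.\ on $\{y=0\}$, because $Dy=0$ a.e.\ on this set. So \eqref{eq:kato} says that $\nu_f\ge\nu_g$. As $\nu_0=0$, we get $\nu_{-M}\le0\le\nu_M$ and $\nu_{-M}\le\nu_f\le\nu_M$ for $|f|\le M$. Nonnegative distributions are measures, and the total mass is found by testing with $1$.
\end{proof}

\begin{proposition}\label{prop:compact}
The set of dissipative maps is compact and metrizable for the convergence $\cS_j\to\cS$. If $\cS_j\to\cS$, then $\cS_jf\to\cS f$ in all the senses listed in Theorem~\ref{thm:main}, and $\A(D\cS_jf)\to\A(D\cS f)$ in $L^1$.
\end{proposition}

\begin{proof}
By \eqref{eq:contraction}, dissipative maps are $e^T$-Lipschitz for the $L^2$-norm. Hence their convergence can be tested on a countable $L^2$-dense subset of $L^\infty(\Omega_T)$, and it is metrizable. By Lemma~\ref{lem:basic}, the functions $\cS_jf$ satisfy the assumptions of Lemma~\ref{lem:gradients} for each $f$. A diagonal argument yields a convergent subsequence. Lemma~\ref{lem:gradients} and the uniform bounds give the asserted modes of convergence. In \eqref{eq:K}, the third term is nonnegative and converges in measure, so Fatou's lemma applies to it. The other terms converge in the sense of distributions. Hence the limit is dissipative.
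\end{proof}

In the rest of this section, $\cS$ is dissipative, $|f|\le M$, and $u=\cS f$. Constants may depend on $n,p,C_o,C_1,T$, and $M$.

\begin{lemma}\label{lem:cacc}
For $k\ge0$, $v=(\pm u-k)_+$, and $\zeta\in C_0^\infty(\R^{n+1},[0,1])$ we have
\begin{equation}\label{eq:cacc}
\esssup_t\int v^2\zeta^p\dd x+\iint|Dv|^p\zeta^p\dd z\le c\iint_{\{v>0\}\cap\spt\zeta}\big(|D\zeta|^p+|\partial_t\zeta|+1\big)\dd z.
\end{equation}
Moreover, the measures $\nu_M$ and $-\nu_{-M}$ are admissible.
\end{lemma}

\begin{proof}
By approximation, \eqref{eq:K} with $g=0$ holds for $\Phi(s)=\frac12(\pm s-k)_+^2$. We test it with $\zeta^p$ times an approximation of $\chi_{\{t<\tau\}}$. For a.e.~$\tau$ this gives
$$
\tfrac12\int(v^2\zeta^p)(\tau)\dd x+C_o\iint_{\{t<\tau\}}|Dv|^p\zeta^p\dd z
\le c\iint_{\{t<\tau\}}v|Dv|^{p-1}\zeta^{p-1}|D\zeta|+v^2|\partial_t\zeta|+v\zeta^p\dd z.
$$
Young's inequality and $v\le e^TM$ yield \eqref{eq:cacc}.

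Let $\rho\le1$. Taking $k=0$, we find $\iint_{Q_{2\rho}}|Du|^p\dd z\le c\rho^n$. Now let $f=M$, and let $\zeta$ be a standard cut-off function between $Q_\rho$ and $Q_{2\rho}$. Then
$$
\nu_M(Q_\rho)\le\iint f\zeta+u\,\partial_t\zeta-\A(Du)\cdot D\zeta\dd z
\le c\rho^n+c\rho^{-1}\rho^{n/p'}\rho^{(n+p)/p}\le c\rho^n.
$$
For $\rho>1$ we use that $\nu_M$ is finite. The proof for $-\nu_{-M}$ is the same.
\end{proof}

\begin{lemma}\label{lem:DG}
For every $\eps>0$ there is $\delta>0$ with the following property. If $k\ge0$, $\rho\le1$, and $|\{\pm u>k\}\cap Q_\rho(z_o)|\le\delta|Q_\rho|$, then $\pm u\le k+\eps$ a.e.\ in $Q_{\rho/2}(z_o)$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:cacc} persists under the substitution $(x,t)\mapsto(x_o+\rho x,t_o+\rho^pt)$, so we may assume $\rho=1$. Let
$$
k_i=k+\eps(1-2^{-i}),\qquad\rho_i=\tfrac12(1+2^{-i}),\qquad Y_i=|\{\pm u>k_i\}\cap Q_{\rho_i}|.
$$
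Let $\zeta_i$ be a standard cut-off function between $Q_{\rho_{i+1}}$ and $Q_{\rho_i}$, and put $g_i=(\pm u-k_i)_+^2\zeta_i^p$. By \eqref{eq:cacc}, the boundedness of $u$, and Young's inequality, both $\esssup_t\int g_i\dd x$ and $\iint|Dg_i|\dd z$ are at most $c2^{pi}Y_i$. The Sobolev inequality in $W^{1,1}$ and H\"older's inequality give
$$
(2^{-i-1}\eps)^{2+\frac2n}Y_{i+1}\le\iint g_i^{1+\frac1n}\dd z
\le c\Big(\esssup_t\int g_i\dd x\Big)^{\frac1n}\iint|Dg_i|\dd z\le c\big(2^{pi}Y_i\big)^{1+\frac1n}.
$$
Hence $Y_i\to0$ if $Y_0$ is small enough in terms of $\eps$ and the data; see \cite[Chapter I, Lemma 4.1]{DB}.
\end{proof}

\section{One-sided values}\label{sec:values}

This section shows that the strange term can be evaluated pointwise.

\begin{proposition}\label{prop:values}
Let $\cS$ be dissipative, $f\in L^\infty(\Omega_T)$, and let $\mu$ be admissible. Then $u=\cS f$ has one-sided values $\mu$-a.e.
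\end{proposition}

\begin{proof}
Let $|f|\le M$. By Lemma~\ref{lem:cacc} we may replace $\mu$ by $\mu+\nu_M-\nu_{-M}$, so that $|\nu_f|\le\mu$. Put $G=\A(Du)$ and $m=f\dd z-\nu_f$. Let $h$ be the function from Lemma~\ref{lem:chain} for $y=u$ and $\Phi(s)=\frac12s^2$. We fix a point $z_o=(x_o,t_o)$ at which Lemma~\ref{lem:density} holds for $h$ and $g=|Du|^p$, and show that $u$ has one-sided values at $z_o$. All cylinders in the original variables are centered at $z_o$. Set $h_o=h(z_o)$ and
$$
u_\rho(x,t)=u(x_o+\rho x,t_o+\rho^pt),\qquad G_\rho(x,t)=\rho^{p-1}G(x_o+\rho x,t_o+\rho^pt).
$$

\emph{Step 1: Blow-up limits.}
For every $R>0$,
$$
\iint_{Q_R(0)}|Du_\rho|^p\dd z=\rho^{-n}\iint_{Q_{R\rho}}|Du|^p\dd z\to0\quad\text{as }\rho\downarrow0.
$$
Since $|G_\rho|\le C_1|Du_\rho|^{p-1}$, also $G_\rho\to0$ in $L^{p'}_{\rm loc}$. The measure $\partial_tu_\rho-\Div G_\rho$ has total variation $\rho^{-n}|m|(Q_{R\rho})\le c(R)$ in $Q_R(0)$ for $\rho\le1$. By Lemma~\ref{lem:aubin}, every sequence $\rho_j\to0$ has a subsequence along which $u_{\rho_j}\to W$ in $L^1_{\rm loc}$. Every such \emph{blow-up} $W$ depends only on $t$. Rescaling \eqref{eq:kato} for the pairs $(f,0)$ and $(0,f)$ shows that $W_+$ and $W_-$ are nonincreasing.

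By the choice of $h$ we have
$$
\partial_t\big(\tfrac12u^2-h_ou\big)-\Div\big((u-h_o)G\big)=-G\cdot Du+(h-h_o)m.
$$
By the choice of $z_o$, the total variation of the right-hand side in $Q_{R\rho}$ is $o(\rho^n)$. Rescaling and passing to the limit, we obtain that
\begin{equation}\label{eq:two}
\tfrac12W^2-h_oW\quad\text{is constant.}
\end{equation}

\emph{Step 2: The past.}
Let $\ell_\pm=\lim_{\rho\downarrow0}\esssup_{Q_\rho}u_\pm$. Clearly $W_\pm\le\ell_\pm$. Fix $\tau<0$, and put $k=W_\pm(\tau)$ and $R=|\tau|^{1/p}$, using the right-continuous representative of $W_\pm$. By monotonicity, $\pm W\le k$ a.e.\ in $Q_R(0)$. For $\eps>0$, the proportion of $Q_{R\rho_j}$ on which $\pm u>k+\eps$ therefore tends to zero. Lemma~\ref{lem:DG} gives $\ell_\pm\le k+2\eps$. Hence every blow-up equals $a:=\ell_+-\ell_-$ for $t<0$.

By \eqref{eq:two}, $W$ takes only the values $a$ and $b:=2h_o-a$. Neither number depends on the blow-up. If $a=b$, the proof is complete, so let $a\ne b$. Since $W_+$ and $W_-$ are nonincreasing, $W$ cannot return from $b$ to $a$. Thus there is $\theta=\theta(W)\in[0,\infty]$ with
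$$
W(t)=a\quad\text{for }t<\theta,\qquad W(t)=b\quad\text{for }t>\theta.
$$

\emph{Step 3: The future.}
We claim that either $\theta=0$ for all blow-ups, or $\theta=\infty$ for all of them. Let
$$
\phi(\rho)=\fint_{Q_\rho^+}\frac{u-b}{a-b}\dd z.
$$
If $u_{\rho_j}\to W$ and $\kappa_j\to\kappa\in(0,\infty)$, then
\begin{equation}\label{eq:phi}
\phi(\kappa_j\rho_j)\to\min\{\kappa^{-p}\theta(W),1\}.
\end{equation}
There is $\rho_o>0$ such that
\begin{equation}\label{eq:persist}
\rho<\rho_o\quad\text{and}\quad\phi(\rho)\ge\tfrac12\qquad\Longrightarrow\qquad\phi(\rho/2)\ge\tfrac12.
\end{equation}
Otherwise \eqref{eq:phi} would give a blow-up with $\theta\ge\frac12$ and $\min\{2^p\theta,1\}\le\frac12$, which is impossible.

Suppose that some blow-up has $\theta>0$. By \eqref{eq:phi} with small $\kappa$, there is $\bar\rho<\rho_o$ with $\phi(\bar\rho)\ge\frac12$. By \eqref{eq:persist}, $\phi(2^{-i}\bar\rho)\ge\frac12$ for all $i\in\N$. Now let $u_{\rho_j}\to W$ be any blow-up, and let $K>1$. For large $j$, choose $\kappa_j\in[K,2K]$ such that $\kappa_j\rho_j$ is one of the radii $2^{-i}\bar\rho$. Along a subsequence, \eqref{eq:phi} yields $\theta(W)\ge\frac12K^p$. So $\theta(W)=\infty$, and the claim follows.

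In both cases the blow-up is unique, and hence $u_\rho$ converges in $L^1_{\rm loc}$ as $\rho\downarrow0$. We conclude that $u^{\rm b}(z_o)=a$, and that $u^{\rm a}(z_o)$ exists and equals $a$ or $b$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Representation of dissipative maps}

\begin{lemma}\label{lem:unique}
For any admissible $\mu$ and any family of monotone graphs $\beta$, problem \eqref{eq:relaxed} has at most one solution.
\end{lemma}

\begin{proof}
Let $(u,r)$ and $(u',r')$ be solutions, and put $y=u-u'$ and $G=\A(Du)-\A(Du')$. By Lemma~\ref{lem:chain},
$$
\partial_t\big(\tfrac12y^2\big)-\Div(yG)+G\cdot Dy=-(\tilde u-\tilde u')(r-r')\mu\le0.
$$
A test function equal to $e^{-t}$ near $\overline{\Omega_T}$ gives $\iint e^{-t}y^2\dd z\le0$.
\end{proof}

\begin{proposition}\label{prop:rep}
For every dissipative map $\cS$ there are $\mu$ and $\beta$ as in Theorem~\ref{thm:main} such that $\cS f$ solves \eqref{eq:relaxed} for all $f\in L^\infty(\Omega_T)$. They can be constructed from the functions $\cS\lambda$, $\lambda\in\Q$, alone.
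\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cacc}, we can choose numbers $c_k>0$ so small that
$$
\mu:=\sum_{k=1}^\infty c_k(\nu_k-\nu_{-k})
$$
is admissible. By Lemma~\ref{lem:basic}, $\nu_f=r_f\mu$ with $r_f\in L^\infty(\mu)$ for every $f$. By Proposition~\ref{prop:values}, the function $s_f:=\widetilde{\cS f}$ is defined $\mu$-a.e.

For two right-hand sides $f,g$, let $y$ and $G$ be as in \eqref{eq:K}. Lemma~\ref{lem:chain} applies with $m=(f-g)\dd z-(r_f-r_g)\mu$ and gives
$$
\partial_t\big(\tfrac12y^2\big)-\Div(yG)+G\cdot Dy=y(f-g)\dd z-(s_f-s_g)(r_f-r_g)\mu.
$$
Comparing this with \eqref{eq:K} for $\Phi(s)=\frac12s^2$, we find
\begin{equation}\label{eq:mono}
(s_f-s_g)(r_f-r_g)\ge0\qquad\mu\text{-a.e.}
\end{equation}

Now consider the constant right-hand sides $\lambda\in\Q$. We choose Borel representatives of $s_\lambda$ and $r_\lambda$, and set them equal to zero on a common null set. By \eqref{eq:contraction}, \eqref{eq:order}, and \eqref{eq:mono}, we may assume at every point that $s_0=r_0=0$, that $s_\lambda r_\lambda\ge0$, and that $\lambda\mapsto s_\lambda$ is nondecreasing and $e^T$-Lipschitz. Define
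$$
R(z,y):=\sup_{\lambda\in\Q}\min\{s_\lambda(z),\,y-r_\lambda(z)\}.
$$
Then $R(z,0)=0$. Moreover, $R$ is Borel in $z$, and nondecreasing and $1$-Lipschitz in $y$. Let $\beta(z,\cdot)$ be the maximal monotone graph with this resolvent.

Fix $f$ and $M\in\N$ with $|f|\le M$. At $\mu$-a.e.\ point, the numbers $s=s_f$ and $r=r_f$ satisfy
$$
s_{-M}\le s\le s_M,\qquad r\ge r_{-M},\qquad(s-s_\lambda)(r-r_\lambda)\ge0\quad\text{for all }\lambda\in\Q.
$$
We have to show that $R(z,s+r)=s$. The inequalities $s_\lambda>s$ and $r>r_\lambda$ cannot both hold. Hence $\min\{s_\lambda,s+r-r_\lambda\}\le s$ for all $\lambda$, and $R(z,s+r)\le s$.

If $s=s_{-M}$, the choice $\lambda=-M$ gives equality. If $s>s_{-M}$, the Lipschitz continuity in $\lambda$ provides rational numbers $\lambda$ for which $s_\lambda<s$ is arbitrarily close to $s$. For these, $r_\lambda\le r$, so the minimum equals $s_\lambda$. Again $R(z,s+r)=s$. Thus $r_f\in\beta(z,s_f)$ $\mu$-a.e.
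\end{proof}

Together with Lemma~\ref{lem:unique}, this gives the following principle:
\begin{equation}\label{eq:principle}
\textit{two dissipative maps that agree on all rational constants are equal.}
\end{equation}
By Proposition~\ref{prop:compact}, a sequence of dissipative maps therefore converges as soon as $(\cS_j\lambda)$ converges in $L^1$ for all $\lambda\in\Q$.

\subsection{Arbitrary open sets}

\begin{proposition}\label{prop:wiener}
Let $E\subset\Omega_T$ be open. The limit $\cS_E$ in Definition~\ref{def:dirichlet} exists, is independent of the exhaustion, and is dissipative. The function $u=\cS_Ef$ is a weak solution of $Lu=f$ in $E$, and $u(t)\in W^{1,p}_0(\{x:(x,t)\in E\})$ for a.e.~$t$. If $U$ is a step domain and
$$
E=U\cup\bigcup_{i=1}^{N-1}(U_i\cap U_{i+1})\times\{t_i\},
$$
then $E$ is open and $\cS_E=\cS_U$.
\end{proposition}

\begin{proof}
We consider constants $\lambda\ge0$; for $\lambda\le0$ all inequalities are reversed. If $U\preceq U'$ are step domains, the comparison principle on a common partition gives $0\le\cS_U\lambda\le\cS_{U'}\lambda$.

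Let $(U^k)$ be an exhaustion, $w_k=\cS_{U^k}\lambda$, and $I=\sup_k\iint w_k\dd z$. For each $k$ we have $w_k\le w_l$ for all large $l$. Hence $\iint w_k\dd z\to I$ and
$$
\|w_k-w_{k'}\|_1\le2I-\iint w_k\dd z-\iint w_{k'}\dd z\to0.
$$
By Lemma~\ref{lem:step} and the remark after \eqref{eq:principle}, $\cS_{U^k}$ converges to a dissipative map. Two interlaced exhaustions form an exhaustion, so the limit is unique.

On a given open set compactly contained in $E$, the function $\cS_{U^k}f$ solves the equation for all large $k$. This passes to the limit by Proposition~\ref{prop:compact}. The condition on the time slices defines a closed subspace of $L^p(0,T;W^{1,p}_0(\Omega))$, so it is preserved under weak limits.

For the last claim let $u=\cS_E\lambda$. Since $U^k\preceq U$, we have $0\le u\le\cS_U\lambda$. In each $U_i\times(t_{i-1},t_i)$, the function $u$ is a solution with zero lateral values, and thus belongs to $C([t_{i-1},t_i];L^2(U_i))$. The equation in $E$ excludes a jump at time $t_i$ in $U_i\cap U_{i+1}$. The bound by $\cS_U\lambda$ gives $u(0+)=0$, and $u(t_i+)=0$ in $U_{i+1}\setminus U_i$. So $u=\cS_U\lambda$, and \eqref{eq:principle} applies.
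\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The maps $\cS_{E_j}$ are dissipative by Proposition~\ref{prop:wiener}. By Proposition~\ref{prop:compact}, a subsequence converges in the asserted sense to a dissipative map $\cS$. Proposition~\ref{prop:rep} provides $\mu$ and $\beta$, and Lemma~\ref{lem:unique} gives uniqueness.
\end{proof}

\section{Proofs of Theorems \ref{thm:linear} and \ref{thm:powers}}\label{sec:examples}

By Propositions~\ref{prop:compact} and~\ref{prop:wiener}, $\cD$ is a compact set of dissipative maps that contains $\cS_U$ for every step domain $U$. We construct further elements from holes that exist only for very short times.

\subsection{A splitting lemma}
We call a map $\Psi\colon L^\infty(\Omega)\to L^\infty(\Omega)$ \emph{realizable} if there are open sets $\Omega_k\subset\Omega$ and numbers $\tau_k\to0$, $\tau_k>0$, with the following property. Let $t_o\in(0,T)$, let $f$ be bounded, and let $g_k\to g$ in $L^2(\Omega)$ with $\sup_k\|g_k\|_\infty<\infty$. Let $v_k$ solve $Lv_k=f$ in $\Omega_k\times(t_o,t_o+\tau_k)$ with zero lateral values and $v_k(t_o)=\chi_{\Omega_k}g_k$. Then
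$$
v_k(t_o+\tau_k)\rightharpoonup\Psi(g)\quad\text{in }L^2(\Omega).
$$
In this situation $v_k$ is bounded in $L^\infty$ and $Dv_k$ is bounded in $L^p$. By H\"older's inequality,
\begin{equation}\label{eq:short}
\int_{t_o}^{t_o+\tau_k}\!\!\int_\Omega|Dv_k|^{p-1}\dd x\dd t\le c\,\tau_k^{1/p}.
\end{equation}
The next lemma is a product formula of Trotter type.

\begin{lemma}\label{lem:trotter}
Let $F_N,F\colon\overline{\Omega_T}\times\R\to\R$ be continuous, with $F_N\to F$ locally uniformly. Let $F$ be nondecreasing in $s$ with $F(z,0)=0$. Suppose that for all large $N$, with $h=T/N$ and $t_i=ih$, the maps
$$
\Psi_i(g)=g-hF_N(\cdot,t_i,g),\qquad 1\le i<N,
$$
are realizable. Then $\cS^F\in\cD$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Fix $N$. Let $u_N=\cS_Nf$ solve $Lu_N=f$ in each $\Omega\times(t_{i-1},t_i)$ with zero lateral values, $u_N(0)=0$, and $u_N(t_i+)=\Psi_i(u_N(t_i-))$. We show that $\cS_N\in\cD$.

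Let $\Omega_k^i$ and $\tau_k^i$ realize $\Psi_i$. For large $k$, let $U^k$ be the step domain with slice $\Omega_k^i$ for $t\in(t_i,t_i+\tau_k^i)$ and slice $\Omega$ at all other times. After passing to a subsequence, $\cS_{U^k}\to\cS\in\cD$. Put $u^k=\cS_{U^k}f$. We prove by induction that $\cS f=u_N$ for $t<t_i$ and that $u^k(t_i-)\to u_N(t_i-)$ in $L^2(\Omega)$. This is clear for $i=1$.

If it holds for some $i<N$, then $u^k(t_i+\tau_k^i)\rightharpoonup u_N(t_i+)$. By Proposition~\ref{prop:compact}, we may pass to the limit in the weak formulation on $(t_i+\tau_k^i,t_{i+1})$, with test functions in $C_0^\infty(\Omega\times[t_i,t_{i+1}))$. So $\cS f$ solves the same Cauchy--Dirichlet problem as $u_N$ on $(t_i,t_{i+1})$, and the two functions coincide there. The function $t\mapsto\|u^k(t)-u_N(t)\|_2$ is nonincreasing on $(t_i+\tau_k^i,t_{i+1})$, and its integral tends to zero. This gives the convergence at $t_{i+1}-$ and completes the induction.

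\emph{Step 2.} We show that $u_N\to u:=\cS^Ff$. Since $\cS_N$ is dissipative, $\|u_N\|_\infty+\|Du_N\|_p$ is bounded. Put $y=u_N-u$ and $\phi=F(\cdot,\cdot,u)\in C([0,T];L^2(\Omega))$, and write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$. Between the times $t_i$ we have
\begin{equation}\label{eq:between}
\partial_ty-\Div\big(\A(Du_N)-\A(Du)\big)=\phi,\qquad\text{so that}\qquad\tfrac{\mathrm d}{\mathrm dt}\tfrac12\|y\|_2^2\le(\phi,y).
\end{equation}
At $t_i$, the convergence $F_N\to F$ and the monotonicity of $F$ give
$$
\tfrac12\|y(t_i+)\|_2^2\le\tfrac12\|y(t_i-)\|_2^2-h\big(\phi(t_i),y(t_i-)\big)+o(h),
$$
uniformly in $i$. Summation yields $\sup_t\frac12\|y(t)\|_2^2\le J_N(\phi)+o(1)$, where
$$
J_N(\phi):=\sum_{i=1}^N\int_{t_{i-1}}^{t_i}\big|(\phi(t),y(t))-(\phi(t_i),y(t_i-))\big|\dd t.
$$
Given $\delta>0$, choose $\varphi\in C_0^\infty(\Omega\times\R)$ with $\|\phi(t)-\varphi(t)\|_2\le\delta$ on $[0,T]$. By \eqref{eq:between}, the variations of $t\mapsto(\varphi(t),y(t))$ over the intervals $(t_{i-1},t_i)$ add up to at most $c(\varphi)$. Hence $J_N(\phi)\le c\delta+c(\varphi)h$. It follows that $\cS_N\to\cS^F$.
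\end{proof}

\subsection{Proof of Theorem \ref{thm:linear}}
\emph{Step 1: Linear absorption.} For $\theta\in C(\overline\Omega,[0,1])$, the map $g\mapsto\theta g$ is realizable. Indeed, choose finite unions $\Omega_k$ of open cubes with $\chi_{\Omega_k}\to\theta$ weakly$^*$ in $L^\infty(\Omega)$. Choose $\zeta_k\in C_0^\infty(\Omega_k,[0,1])$ with $\|\chi_{\Omega_k}-\zeta_k\|_1\to0$, and then $\tau_k$ with $\tau_k^{1/p}(1+\|D\zeta_k\|_\infty)\to0$. Testing with $\varphi\zeta_k$ for $\varphi\in C_0^\infty(\Omega)$ and using \eqref{eq:short}, we get
$$
\int\big(v_k(t_o+\tau_k)-g_k\big)\varphi\zeta_k\dd x\to0.
$$
Hence $v_k(t_o+\tau_k)\rightharpoonup\theta g$.

Write $\cS^b$ for $\cS^F$ with $F(z,s)=b(z)s$. Lemma~\ref{lem:trotter} shows that $\cS^b\in\cD$ for continuous $b\ge0$ on $\overline{\Omega_T}$. If $b\ge0$ is only bounded and measurable, take continuous $b_k\ge0$ with $b_k\to b$ in $L^2$. Then $u=\cS^bf$ equals $\cS^{b_k}(f+(b_k-b)u)$, and \eqref{eq:contraction} gives $\cS^{b_k}f\to u$. So $\cS^b\in\cD$ in this case as well.

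\emph{Step 2: The set $\cK$.} If $\cS\in\cD$, then $\cS1\in\cK$ by \eqref{eq:order}. Conversely, let $w\in\cK$, and let $w_k\ge0$ solve
$$
Lw_k+k(w_k-w)_+=1\quad\text{in }\Omega_T
$$
with zero initial and lateral values. The function $y=w-w_k$ vanishes for $t<0$ and satisfies
$$
\partial_ty-\Div\big(\A(Dw)-\A(Dw_k)\big)\le ky_-\quad\text{in }\Omega\times(-\infty,T).
$$
Testing with $y_+$ by means of Steklov averages gives $y_+=0$. Thus $k(w_k-w)=b_kw_k$ for a measurable function $b_k$ with $0\le b_k\le k$, and $w_k=\cS^{b_k}1$. By Lemma~\ref{lem:basic}, the measure $\chi_{\Omega_T}-Lw_k$ is nonnegative with total mass $|\Omega_T|$. In $\Omega_T$ it equals $k(w_k-w)\dd z$. Hence $\|w_k-w\|_1\le|\Omega_T|/k$. Any limit point $\cS\in\cD$ of $(\cS^{b_k})$ therefore satisfies $\cS1=w$.

\emph{Step 3: Linear operators.} If $\A$ is linear, so are the maps $\cS_U$, and hence all $\cS\in\cD$. Then $\cS\lambda=\lambda w$ with $w=\cS1$. By \eqref{eq:principle}, the map $\cS\mapsto\cS1$ is injective. As a continuous bijection from a compact metric space onto $\cK$, it is a homeomorphism.

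Moreover, $\nu_\lambda=\lambda\nu$, so we may take $\mu=\nu$ in the proof of Proposition~\ref{prop:rep}. For $u=\cS f$ and $r=r_f$, inequality \eqref{eq:mono} reads $(\tilde u-\lambda\tilde w)(r-\lambda)\ge0$ $\nu$-a.e., for all $\lambda\in\Q$. Letting $\lambda\to r(z)$ from both sides gives $\tilde u=r\tilde w$. Since $\tilde w\ge0$, this relation is monotone, and uniqueness follows from Lemma~\ref{lem:unique}. \qed

\subsection{Proof of Theorem \ref{thm:powers}}
Until the last step we assume $0<\gamma<\min\{1,n/p\}$.

\emph{Step 1: A cell problem.} Fix $\kappa$ with $\gamma p<\kappa<\min\{p,n\}$. Let $Z\subset(0,1)^n$ be the product of $n$ copies of a self-similar Cantor set of dimension $1-\kappa/n$, regarded as a subset of the torus $\mathbb T^n$. Its $r$-neighborhood $Z_r$ satisfies $|Z_r|\le cr^\kappa$ for $r\le1$. The set $Z$ has positive $p$-capacity. Indeed, sets of zero $p$-capacity have Hausdorff dimension at most $n-p$ if $p\le n$, and they are empty if $p>n$; see \cite[Chapter 2]{HKM}.

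Let $V$ solve $\partial_tV=\Div(|DV|^{p-2}DV)$ in $(\mathbb T^n\setminus Z)\times(0,\infty)$, with zero values on $Z$ and $V(0)=1$. Then $0\le V\le1$ and $\int_0^\infty\int_{\mathbb T^n}|DV|^p\le\frac12$. The function
$$
\psi(a):=1-\int_{\mathbb T^n}V(x,a)\dd x,\qquad a\ge0,
$$
is continuous with values in $[0,1]$. It does not vanish identically, since $V\equiv1$ would imply that $Z$ has zero capacity. We claim that
\begin{equation}\label{eq:psi}
\psi(a)\le ca^{\kappa/p}\qquad\text{for }0<a\le1.
\end{equation}
Put $r=a^{1/p}$. Choose a smooth function $\zeta\colon\mathbb T^n\to[0,1]$ with $\zeta=0$ near $Z$, $\zeta=1$ outside $Z_r$, and $|D\zeta|\le c/r$. Testing with $V-\zeta$ and using Young's inequality gives
$$
\int_0^a\!\!\int|DV|^p\dd x\dd t\le c\int(1-\zeta)^2\dd x+ca\int|D\zeta|^p\dd x\le cr^\kappa.
$$
Testing with $\zeta$ then gives
$$
\psi(a)\le|Z_r|+\int(1-V(a))\zeta\dd x\le|Z_r|+\int_0^a\!\!\int|DV|^{p-1}|D\zeta|\dd x\dd t\le cr^\kappa,
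$$
which is \eqref{eq:psi}. We define
$$
H_a(s):=s\,\psi\big(a|s|^{p-2}\big)\quad\text{for }s\ne0,\qquad H_a(0):=0.
$$
This function is jointly continuous in $a>0$ and $s\in\R$.

\emph{Step 2: Realizable maps.} Let $a_1,\dots,a_m>0$, and let $\theta_0,\dots,\theta_m\ge0$ have sum $1$. We show that
\begin{equation}\label{eq:Psi}
\Psi(g)=g-\sum_{l=1}^m\theta_lH_{a_l}(g)
\end{equation}
is realizable.

For each $k$, choose finitely many disjoint open cubes $P\subset\Omega$ of diameter at most $1/k$. Divide them into classes $l=0,\dots,m$ so that the union $W_{k,l}$ of class $l$ satisfies $\chi_{W_{k,l}}\to\theta_l$ weakly$^*$ in $L^\infty(\Omega)$. This is achieved by subdividing each cube of a fine grid in the approximate proportions $\theta_l$. Choose $\zeta_P\in C_0^\infty(P,[0,1])$ with $\sum_P\int_P(1-\zeta_P)\dd x\le1/k$. Then take $\tau_k$ so small that
$$
\tau_k^{1/p}\big(1+\max_P\|D\zeta_P\|_\infty\big)\le\tfrac1k,
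$$
and that each $\eps_{k,l}:=(\tau_k/a_l)^{1/p}$ is at most $1/k$ times the smallest side length of the cubes. We obtain $\Omega_k$ by removing from $\Omega$ the null set $\overline P\cap\eps_{k,l}(Z+\mathbb Z^n)$ for every cube $P$ of class $l\ge1$.

Let $g_k,g,v_k$ be as in the definition of realizability, and let $s_P$ be the mean of $g$ over $P$. If $P$ is of class $l\ge1$ and $s_P\ne0$, put
$$
V_P(x,t)=s_P\,V\Big(\frac x{\eps_{k,l}},\frac{|s_P|^{p-2}(t-t_o)}{\eps_{k,l}^p}\Big).
$$
Otherwise put $V_P=s_P$. Then $V_P$ solves the homogeneous equation for $x\in P\cap\Omega_k$, vanishes on the holes in $P$, and satisfies $\int_{t_o}^{t_o+\tau_k}\int_P|DV_P|^p\le cs_P^2|P|$. We test the difference of the equations with $(v_k-V_P)\zeta_P$ and sum over $P$. By monotonicity, \eqref{eq:short}, and the analogous bound for the functions $V_P$,
$$
\sum_P\int_P|v_k-V_P|^2(t_o+\tau_k)\,\zeta_P\dd x\le\sum_P\int_P|g_k-s_P|^2\dd x+\frac ck\to0.
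$$
As the cubes fill $\Omega$ up to a set of vanishing measure,
$$
v_k(t_o+\tau_k)-\sum_P\chi_PV_P(t_o+\tau_k)\to0\quad\text{in }L^2(\Omega).
$$
By periodicity, the mean of $V_P(t_o+\tau_k)$ over $P$ is $s_P-H_{a_l}(s_P)+O(1/k)$ for class $l\ge1$. For class $0$ it is $s_P$. Since $\sum_P\chi_Ps_P\to g$ in $L^2(\Omega)$ and $\chi_{W_{k,l}}\to\theta_l$ weakly$^*$, the weak limit of $v_k(t_o+\tau_k)$ is \eqref{eq:Psi}.

\emph{Step 3: Mixing the time scales.} By \eqref{eq:psi} and $0<\gamma<\kappa/p$, the number $I=\int_0^\infty\psi(a)a^{-\gamma-1}\dd a$ is finite and positive. A change of variables gives
$$
F(s):=b|s|^{q-1}s=\frac bI\int_0^\infty H_a(s)\,a^{-\gamma-1}\dd a.
$$
By Dini's theorem, applied separately for $s\ge0$ and $s\le0$, the integrals over $[1/j,j]$ converge locally uniformly in $s$ as $j\to\infty$. Each of them is a locally uniform limit of Riemann sums. Thus $F$ is a locally uniform limit of finite sums $F_N=\sum_lc_{N,l}H_{a_{N,l}}$ with $c_{N,l}\ge0$. By repeating terms of this sequence, we may assume $\sum_lc_{N,l}\le N/T$ for large $N$. Step 2 with $\theta_l=hc_{N,l}$ shows that Lemma~\ref{lem:trotter} applies. Hence $\cS^F\in\cD$.

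Finally, let $\gamma$ be an endpoint of its range, and choose interior values $\gamma_j\to\gamma$. The corresponding functions $F^{(j)}$ converge locally uniformly to $F$, since $q>0$. For $u=\cS^Ff$ we have $u=\cS^{F^{(j)}}\big(f+F^{(j)}(u)-F(u)\big)$. So $\cS^{F^{(j)}}\to\cS^F$ by \eqref{eq:contraction}, and again $\cS^F\in\cD$. \qed

\end{document}
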